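\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Core}{Core}

\begin{document}

\title{Thick surfaces from a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Masters' theorem that the quasi-Fuchsian surface
subgroups of a closed, virtually fibered hyperbolic 3-manifold group have
convex cores of unbounded thickness.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about surfaces in a closed hyperbolic 3-manifold
$M=\HH^3/\Gamma$ which are very far from being totally geodesic. Cooper, Long
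and Reid \cite{CLR} found quasi-Fuchsian surfaces in every fibered $M$, and
Kahn and Markovic \cite{KM} found nearly geodesic ones in every $M$. At the
other extreme, Masters \cite{Ma} showed that the construction of \cite{CLR} can
produce arbitrarily thick convex cores. He did so by estimating the visual
density of limit sets, using the Cannon--Thurston map.

We shall see that no such estimate is needed. If a surface follows a large
piece of a fiber near each of its points, then a maximum principle places the
whole surface deep inside its convex core.

Our terminology is that of \cite{Ma}. \textit{Surface groups} are fundamental
groups of closed orientable surfaces of positive genus, and the
\textit{quasi-Fuchsian} ones are those whose limit set is a Jordan curve. For
such a group $G$, write $\Hull(G)\subset\HH^3$ for the convex hull of the limit
set, and $\Core(G)=\Hull(G)/G$. Unless $G$ is Fuchsian, $\Core(G)$ is the
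product of a surface and an interval, and the \textit{thickness} $t(G)$ is the
least distance from one of its boundary components to the other. Fuchsian
groups have thickness zero.

\begin{thm}[Masters]\label{main}
Let $M=\HH^3/\Gamma$ be a closed hyperbolic 3-manifold with a finite cover that
fibers over the circle. Then there are quasi-Fuchsian surface subgroups
$G_i\subset\Gamma$ with $t(G_i)\to\infty$.
\end{thm}

\noindent\textit{Remarks:}

\smallskip\noindent
1. The only earlier proof we know is the one in \cite{Ma}, and we keep its
plan. The surfaces are cut-and-cross-join surfaces in the sense of \cite{CLR},
built on a curve far from its image under the monodromy, and fixed points of a
lifted monodromy make them quasi-Fuchsian.

\smallskip\noindent
2. Apart from textbook material we quote two classical results, on which
\cite{Ma} also depends: the dichotomy between quasi-Fuchsian groups and virtual
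fibers (Theorem \ref{dichotomy}), and the existence of an invariant lamination
(Theorem \ref{nt}). We do not use the Cannon--Thurston map \cite{CT}, Scott's
LERF theorem \cite{S}, the theory of surfaces transverse to flows from
\cite{CLR}, or any lemma of \cite{Ma}.

\medskip\noindent\textbf{Outline of proof}

\smallskip
Section \ref{hulls} contains the maximum principle. In Section \ref{stairs} we
build a ``staircase'' in $\HH^3$ from a family of disjoint lines in the
universal cover of the fiber, and give a condition for its stabilizer to be
quasi-Fuchsian (Lemma \ref{qf}). In Section \ref{thickness} we show that the
stabilizer is thick if the lines are far apart (Lemma \ref{thick}). In Section
\ref{final} we meet both conditions with the help of a congruence subgroup.

\section{Two facts about convex hulls}\label{hulls}

We write $N_r(Y)$ for the closed $r$-neighborhood of a set $Y$, and $\conv Y$
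for the smallest convex set containing $Y$. For background on convexity, see
\cite{EM}.

\begin{lem}\label{finite}
If $P\subset\HH^3$ accumulates at every point of $S^2_\infty$, then each
bounded subset of $\HH^3$ lies in the convex hull of finitely many points of
$P$.
\end{lem}

\begin{proof}
In the Klein model, the closure of the bounded set lies in the interior of a
Euclidean convex polyhedron with vertices on the unit sphere. This remains true
when the vertices are replaced by sufficiently close points of $P$.
\end{proof}

The next lemma is a coarse form of the familiar argument that confines closed
minimal surfaces to the convex core.

\begin{lem}[Maximum principle]\label{max}
Let $G$ be quasi-Fuchsian, and let $X\subset\HH^3$ be a $G$-invariant, properly
embedded topological plane with $X/G$ compact. If
$N_R(X)\subset\conv N_c(X)$ for some $R>c\ge0$, then $t(G)\ge 2R$.
\end{lem}

\begin{proof}
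The function $h=d(\,\cdot\,,\Hull(G))$ is convex and $G$-invariant. As
$N_c(X)/G$ is compact, the restriction of $h$ to $N_c(X)$ attains a maximum $m$
at some point $y$. By convexity, $h\le m$ on $N_R(X)$, which is a neighborhood
of $y$. If $m$ were positive, we could increase $h$ by moving from $y$ directly
away from $\Hull(G)$. So $m=0$, and $N_R(X)\subset\Hull(G)$.

In particular $G$ is not Fuchsian, and $X/G$ has distance at least $R$ from
$\partial\Core(G)$. The inclusion $X/G\subset\Core(G)$ is a homotopy
equivalence, so $X/G$ is homologous to a boundary component. Hence it meets
every path in $\Core(G)$ joining the two boundary components, and such a path
has length at least $2R$.
\end{proof}

\section{Staircases in bundles: quasi-Fuchsian criterion}\label{stairs}

It suffices to prove Theorem \ref{main} for a finite cover of $M$. So from now
on $M$ is the mapping torus of an orientation-preserving homeomorphism $f$ of a
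closed oriented hyperbolic surface $F=\HH^2/\Pi$.

Let $\tau:\HH^2\to\HH^2$ be a lift of $f$. It is a quasi-isometry, so the
action of $\Gamma=\Pi\rtimes\langle\tau\rangle$ on $\HH^2$ extends to an action
by homeomorphisms on the disk $\HH^2\cup S^1_\infty$. We identify $\HH^3$
equivariantly with $\HH^2\times\mathbb{R}$, where
\[
\gamma(x,s)=(\gamma x,s)\quad(\gamma\in\Pi),\qquad \tau(x,s)=(\tau x,s+1).
\]
Distance and convexity in $\HH^2\times\mathbb{R}$ always refer to the metric of
$\HH^3$.

The following is due to Marden, Thurston and Bonahon; see \cite{B}, \cite{T},
and the account in \cite[Theorem 1.1]{CLR}.

\begin{thm}\label{dichotomy}
A surface subgroup $G\subset\Gamma$ is either quasi-Fuchsian or a virtual fiber
group. In the second case, some finite-index subgroup of $G$ is normal in a
finite-index subgroup of $\Gamma$.
\end{thm}

An \textit{axis} will mean the axis in $\HH^2$ of a non-trivial element of
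$\Pi$, and a \textit{line} will mean the image of an axis under a power of
$\tau$. A line need not be a geodesic, but it has two endpoints on $S^1_\infty$
and cuts the disk into two sides.

Let $A$ be an axis, and let $\Delta$ be a finite-index subgroup of $\Pi$
normalized by $\tau$. For $j\in\mathbb{Z}$ we have families of lines
\[
\cA_j=\{\tau^j\delta A:\delta\in\Delta\},\qquad
\cL_j=\cA_j\cup\cA_{j+1}=\tau^j\cL_0 .
\]
Call $(\Delta,A)$ \textit{admissible} if $\cA_0$ and $\cA_1$ have no line in
common and the lines of $\cL_0$ are pairwise disjoint. Then each $\cL_j$
consists of the lifts of two disjoint simple closed curves in the closed
surface $\HH^2/\Delta$.

\begin{dfn}
Let $(\Delta,A)$ be admissible. A \textit{tread} is a set $Q\times\{j\}$, where
$Q$ is the closure of a component of $\HH^2-\bigcup\cL_j$. A \textit{riser} is
a strip $\ell\times[j-1,j]$ with $\ell\in\cA_j$.

Each boundary line $\ell\times\{j\}$ of a tread $Q\times\{j\}$ is an edge of
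exactly one riser, which goes down if $\ell\in\cA_j$ and up if
$\ell\in\cA_{j+1}$. The other edge of that riser borders two treads. The one
lying over the side of $\ell$ opposite to $Q$ is the \textit{neighbor} of
$Q\times\{j\}$ across $\ell$. This relation is symmetric, so it defines a graph
whose vertices are the treads. A \textit{staircase} is the union of the treads
in one component of this graph, together with the risers joining them.
\end{dfn}

A staircase is the universal cover of a cut-and-cross-join surface. By building
it directly in $\HH^3$, we avoid having to check $\pi_1$-injectivity.

Let $X$ be a staircase, $T$ its graph of treads, and $G(X)$ its stabilizer in
$\langle\Delta,\tau\rangle$.

\begin{lem}\label{tree}
The graph $T$ is a tree. If the edge across a line $\ell$ is removed, the
treads of the two remaining subtrees lie over opposite sides of $\ell$.
Moreover, $X$ is a properly embedded plane and $X/G(X)$ is a closed orientable
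surface, so $G(X)$ is a surface group.
\end{lem}

\begin{proof}
Take a path in $T$ without backtracking, through treads lying over
$Q_0,Q_1,\dots,Q_n$. Let $\ell_i$ be the line $Q_{i-1}\cap Q_i$, and let
$U_i\subset\HH^2$ be its closed side containing $Q_i$. Then $\ell_i$ and
$\ell_{i+1}$ are different boundary lines of $Q_i$, and $U_{i+1}$ faces away
from $Q_i$. Therefore
\[
U_{i+1}\subset U_i-\ell_i .
\]
So $Q_n\subset U_1$, and $Q_n$ is disjoint from $Q_0$ if $n\ge2$. This proves
the first two assertions. It also shows that the treads and risers of $X$ meet
only along the edges by which they were attached. They are contractible, form a
locally finite family, and are arranged in a tree, so $X$ is a properly
embedded plane.

Orient the treads as subsets of $\HH^2$. Since neighbors lie on opposite sides
of their riser, this extends to a $G(X)$-invariant orientation of $X$. Finally,
since $\HH^2/\Delta$ is compact, $\langle\Delta,\tau\rangle$ has finitely many
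orbits of treads, and each tread is compact modulo its stabilizer. An element
of $\langle\Delta,\tau\rangle$ which takes some tread of $X$ to a tread of $X$
preserves $X$. Hence $X/G(X)$ is compact.
\end{proof}

The next criterion is in the spirit of \cite[Theorem 3.14]{CLR} and
\cite[Lemma 3.2]{Ma}. Working on $S^1_\infty$ allows a direct proof.

\begin{lem}[Quasi-Fuchsian criterion]\label{qf}
Suppose that $\tau$ fixes a point $\xi\in S^1_\infty$ and preserves a
non-degenerate closed arc $J\subset S^1_\infty$. Let $(\Delta,A)$ be an
admissible pair such that
\begin{enumerate}
\item[(i)] $A$ separates $\xi$ from $J$, and
\item[(ii)] no line of $\cL_0$ separates $A$ from $\tau A$.
\end{enumerate}
Then $G(X)$ is quasi-Fuchsian for some staircase $X$.
\end{lem}

\begin{proof}
By (ii), there is a tread $Q\times\{0\}$ such that $A$ and $\tau A$ are both
boundary lines of $Q$. Let $X$ be its staircase, and let $G=G(X)$.

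Every line $\tau^jA$ separates $\xi$ from $J$. Call its $J$-side positive and
its $\xi$-side negative; these signs are preserved by $\tau$. The sides of $A$
and $\tau A$ facing away from $Q$ are disjoint in $\HH^2$, so they have
different signs. It follows that $Q$ and $\tau Q$ lie on opposite sides of
$\tau A$. Thus the treads $\tau^jQ\times\{j\}$ form a bi-infinite path in $T$.
Its edges cross the lines $\tau^jA$, whose positive sides all point toward the
same end of the path.

Any given vertex of $T$ is separated from that end by some edge of the path.
By Lemma \ref{tree}, each tread of $X$ therefore lies over the negative side of
some $\tau^jA$, and so none of its boundary lines has an endpoint in $J$. In
particular, the $G$-orbit of an endpoint of $A$ misses $J$.

Suppose that $G$ is not quasi-Fuchsian. By Theorem \ref{dichotomy}, a
finite-index subgroup $G_0\subset G$ is normal in a finite-index subgroup
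$\Gamma_0\subset\Gamma$. Then $G_0\cap\Pi$ is normal in the cocompact Fuchsian
group $\Gamma_0\cap\Pi$. It is non-trivial, because $G_0$ does not embed in
$\Gamma/\Pi\cong\mathbb{Z}$. So its limit set is $S^1_\infty$, and all its
orbits in $S^1_\infty$ are dense. This contradicts the previous paragraph.
\end{proof}

\section{Staircases in bundles: thickness criterion}\label{thickness}

If the lines are far apart, then a staircase changes level by at most one over
a large disk around any point of a tread. This is what the maximum principle
requires.

\begin{lem}[Thickness criterion]\label{thick}
For every $R$ there is an $r>0$ with the following property. Let $(\Delta,A)$
be any admissible pair for which distinct lines of $\cL_0$ are more than $r$
apart, and let $X$ be a staircase with $G(X)$ quasi-Fuchsian. Then
$t(G(X))\ge2R$.
\end{lem}

\begin{proof}
Since $F$ is compact, the vertical segments $\{x\}\times[j-1,j]$ have diameter
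at most some constant $c$. We may assume that $R>c$.

Being a non-trivial normal subgroup of $\Gamma$, the group $\Pi$ has limit set
$S^2_\infty$, so Lemma \ref{finite} applies to $P=\HH^2\times\{0\}$. Choose a
compact set $K\subset\HH^2$ with $\Pi K=\HH^2$, and a finite set
$E\subset\HH^2$ with $N_{R+c}(K\times\{0\})\subset\conv(E\times\{0\})$. Let
$\rho$ be the diameter of $K\cup E$ in $\HH^2$. Translating by $\Pi$ gives
\begin{equation}\label{ball}
N_{R+c}\bigl((x,0)\bigr)\subset\conv\bigl(N_\rho(x)\times\{0\}\bigr)
\qquad\text{for all }x\in\HH^2 .
\end{equation}
Choose $r$ so that the quasi-isometries $\tau^{\pm1}$ of $\HH^2$ take points
more than $r$ apart to points more than $\rho$ apart. None of these choices
involves $\Delta$ or $A$.

\smallskip\noindent
\textit{Claim:} If $z$ lies on a tread of $X$, then
$N_{R+c}(z)\subset\conv N_c(X)$.

\smallskip
After translating $X$ by a power of $\tau$, we may suppose that the tread is
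$Q\times\{0\}$ and that $z=(x,0)$. Let $y\in N_\rho(x)$. If $y\notin Q$, then
$y$ lies beyond some boundary line $\ell$ of $Q$. Let $Q'\times\{\pm1\}$ be the
neighbor across $\ell$. Then $y\in Q'$, since otherwise the segment from $x$ to
$y$ would meet both $\ell$ and a second boundary line of $Q'$, and these lines
of $\tau^{\pm1}\cL_0$ are more than $\rho$ apart. So in every case $X$ contains
one of the points $(y,0)$, $(y,\pm1)$. Thus
$N_\rho(x)\times\{0\}\subset N_c(X)$, and the claim follows from \eqref{ball}.

\smallskip
Every point of $X$ is within $c$ of a tread of $X$. Hence
$N_R(X)\subset\conv N_c(X)$, and Lemma \ref{max} applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

\subsection{Outline}

Three choices remain. First we choose $\tau$, once and for all, so that $\xi$
and $J$ exist. Next we choose an axis $A$ which separates $\xi$ from $J$ and is
far from $\tau A$. Last we choose $\Delta$ so that all the translates of these
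two lines are far apart, and none lies between them.

\subsection{Choosing $\tau$ and $A$ in $\HH^2$}

Since $\Gamma$ contains no $\mathbb{Z}^2$, the mapping class of $f$ is neither
periodic nor reducible. So the following applies; see
\cite[Chapters 4 and 5]{CB}.

\begin{thm}[Nielsen--Thurston]\label{nt}
There is a geodesic lamination of $F$ whose complement is a finite, non-empty
union of finite-sided ideal polygons, and whose preimage in $\HH^2$, viewed as
a set of pairs of points of $S^1_\infty$, is invariant under every lift of $f$.
\end{thm}

Thus $\Gamma$ permutes the vertex sets of the lifted polygons. These fall into
finitely many $\Pi$-orbits, so one of them is preserved by a lift of a positive
power of $f$. A further power fixes each of its vertices, of which there are at
least three. Passing to a finite cyclic cover of $M$, we take this element as
our $\tau$. Let $\xi,\eta,\zeta\in S^1_\infty$ be three of its fixed points,
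and let $J$ be the closed arc from $\eta$ to $\zeta$ which misses $\xi$. Then
$\tau J=J$.

By the stability of quasi-geodesics \cite[Chapter III.H]{BH}, there is a
constant $k$ such that the $\tau$-image of any geodesic or geodesic ray lies
within Hausdorff distance $k$ of the geodesic or ray with the same endpoints.

\begin{lem}\label{far}
There are axes $A$ separating $\xi$ from $J$ with $d(A,\tau A)$ arbitrarily
large.
\end{lem}

\begin{proof}
We first show that $d(p,\tau p)\to\infty$ as $p$ leaves the compact subsets of
$\HH^2$. As $\tau$ is a quasi-isometry and $F$ is compact, it is enough to
check this on one orbit $\Pi o$. For $\gamma\in\Pi$ we have
\[
d(\gamma o,\tau\gamma o)=d(o,\gamma'\tau o),\qquad\text{where }
\gamma'=\gamma^{-1}\tau\gamma\tau^{-1}\in\Pi .
\]
Since $\Gamma$ contains no $\mathbb{Z}^2$, no non-trivial element of $\Pi$
commutes with $\tau$. So $\gamma\mapsto\gamma'$ is injective, and the assertion
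follows from the discreteness of $\Pi$.

Let $L$ be the geodesic from $\xi$ to $\eta$, and let $\pi:\HH^2\to L$ be the
nearest-point projection. For any $x$, the point $\pi x$ is within distance $1$
of all three sides of the triangle with vertices $x,\xi,\eta$. So $\tau\pi x$
and $\pi\tau x$ are both uniformly close to all three sides of the triangle
with vertices $\tau x,\xi,\eta$. The points within a given distance of all
three sides of a triangle form a set of uniformly bounded diameter, so
$d(\tau\pi x,\pi\tau x)$ is bounded. Hence there is a constant $k'$ such that,
for all $x\in\HH^2$ and $p\in L$,
\[
d(\pi x,p)\le1\quad\Longrightarrow\quad d(\pi\tau x,\tau p)\le k' .
\]

If $p\in L$ is close to $\xi$, the perpendicular to $L$ at $p$ separates $\xi$
from $J$. The endpoint pairs of axes are dense in
$S^1_\infty\times S^1_\infty$, so some axis $A$ near this perpendicular also
separates $\xi$ from $J$ and has $\pi(A)\subset N_1(p)$. Since $\pi$ does not
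increase distances,
\[
d(A,\tau A)\ge d(p,\tau p)-k'-1 .
\]
The right side tends to infinity as $p\to\xi$.
\end{proof}

\subsection{Choosing the finite cover}

We use the device of reducing inner products of normal vectors modulo an ideal.
For arithmetic groups it appears in Margulis--Vinberg \cite{MV} and
Belolipetsky--Thomson \cite[Lemma 3.1]{BT}. In place of arithmeticity we use
the fact behind Malcev's residual finiteness theorem: \textit{given a finite
subset $V$ of a finitely generated subring of $\mathbb{R}$, some homomorphism
from the ring to a finite field is injective on $V$.} To see this, invert the
non-zero differences of elements of $V$, divide by a maximal ideal, and recall
that a field which is finitely generated as a ring is finite.

\begin{lem}\label{cong}
Let $A_1,A_2$ be axes with $D=d(A_1,A_2)>0$. Then $\Pi$ has a finite-index
subgroup $\Delta$ such that, for all $\delta\in\Delta$ and $i,j\in\{1,2\}$,
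either $d(A_i,\delta A_j)\ge D$, or else $i=j$ and $\delta A_i=A_i$.
\end{lem}

\begin{proof}
Use the hyperboloid model, so that $\Pi\subset SO(2,1)$, and let $v_i$ be a
unit vector normal to $A_i$. If $d(A_i,\gamma A_j)>0$, then
$|\langle v_i,\gamma v_j\rangle|=\cosh d(A_i,\gamma A_j)$. Otherwise
$|\langle v_i,\gamma v_j\rangle|\le1$, with equality only if the two axes share
an endpoint, in which case they coincide because $\Pi$ is discrete.

Let $V$ be the set of those numbers $\langle v_i,\gamma v_j\rangle$, with
$\gamma\in\Pi$ and $i,j\in\{1,2\}$, whose absolute value is at most $\cosh D$.
This set is finite. Indeed, the number is unchanged when $\gamma$ is multiplied
on the left by a translation in $\Pi$ along $A_i$, and on the right by one
along $A_j$. So we may assume that $\gamma$ brings a fixed compact segment of
$A_j$ within $D+1$ of a fixed compact segment of $A_i$, and only finitely many
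$\gamma$ do that.

The coordinates of $v_1,v_2$ and the matrix entries of $\Pi$ lie in a finitely
generated ring. Map this ring to a finite field $\mathbb{F}$, injectively on
$V$, and let $\Delta$ be the kernel of the resulting homomorphism
$\Pi\to GL_3(\mathbb{F})$. Suppose that $\delta\in\Delta$ and
$d(A_i,\delta A_j)<D$. Then $\langle v_i,\delta v_j\rangle$ and
$\langle v_i,v_j\rangle$ belong to $V$ and have the same image in $\mathbb{F}$,
so they are equal. If $i\ne j$, this gives $d(A_i,\delta A_j)=D$, a
contradiction. So $i=j$ and $\langle v_i,\delta v_i\rangle=1$, whence
$\delta A_i=A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $R$, let $r$ be as in Lemma \ref{thick}. By Lemma \ref{far}, some
$a\in\Pi$ has an axis $A$ which separates $\xi$ from $J$ and satisfies
$d(A,\tau A)>r+3k$. Let $B$ be the axis of $\tau a\tau^{-1}$. It has the same
endpoints as $\tau A$, so $D=d(A,B)>r+2k$.

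Apply Lemma \ref{cong} to $A$ and $B$. Its conclusion passes to subgroups, so
we may take $\Delta$ to be characteristic in $\Pi$, and hence normalized by
$\tau$. Replacing each line of $\cA_1$ by the geodesic with the same endpoints
gives a bijection from $\cA_1$ to $\{\delta B:\delta\in\Delta\}$, which moves
each line a Hausdorff distance at most $k$. Therefore $(\Delta,A)$ is
admissible, and distinct lines of $\cL_0$ are at least $D-2k>r$ apart.

If a line of $\cL_0$ separated $A$ from $\tau A$, then the geodesic with the
same endpoints would separate $A$ from $B$. It would then be closer than $D$ to
$A$, contrary to Lemma \ref{cong}. So Lemma \ref{qf} provides a staircase $X$
with $G(X)$ quasi-Fuchsian, and Lemma \ref{thick} gives $t(G(X))\ge2R$. Taking
$R=1,2,\dots$ yields the groups $G_i$.
\end{proof}

\end{document}
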